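\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fl}{\operatorname{Fl}}

\begin{document}

\title[A pointwise decomposition of diffeomorphisms]{Decomposition of
diffeomorphisms into fiber preserving ones through a pointwise construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decomposition theorem of Haller and Teichmann:
if the fibers of $k$ fibrations of a closed manifold together span every
tangent space, then each diffeomorphism $f$ near the identity factors as
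$f_1\cdots f_k$, where $f_i$ preserves all fibers of the $i^{\text{th}}$
fibration and is a smooth tame function of $f$. The Nash--Moser theorem is
replaced by one application of the inverse function theorem in finite
dimensions, and the factors are given by a formula. The estimates on the
number of commutators follow from the same construction.
\end{abstract}

\subjclass[2020]{58D05}

\maketitle

\section{Introduction}

Our subject is the factorization of small diffeomorphisms of a closed
manifold along several fibrations. Haller and Teichmann
\cite[Theorem~3]{HalTei:03} proved that one factor for each fibration suffices
as soon as the vertical distributions span the tangent bundle. Together with
a theorem of Herman \cite{Her:73} this gave them smooth perfectness for a
class of diffeomorphism groups. They linearize the product map, construct a
tame family of right inverses from local frames and a partition of unity, and
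apply the Nash--Moser theorem.

For the two projections of a product $M_1\times M_2$ there is an elementary
proof by Haller, Rybicki and Teichmann \cite[Lemma~1]{HalRybTei:13}, see also
Mann \cite{Man:16}: one changes one coordinate at a time. General fibrations
offer no such coordinates. Nor does it suffice to fragment the diffeomorphism
and work locally, since this yields a word in which each fibration occurs many
times. We know of no earlier proof of the full theorem without Nash--Moser.

We shall take the partial products $f_i\cdots f_k$ as unknowns, instead of
the factors. The problem then concerns one point at a time: $x$ has to be
joined to $f(x)$ by a chain of steps along the fibers. Such a chain can be
chosen once and for all, as a smooth function of its two endpoints, and this
is the whole proof (section~3).

The ingredients have been used before. Passing to quotients of consecutive
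interpolating maps is the usual proof of fragmentation, see
\cite[Proposition~3]{HalRybTei:13}. Composed flows of spanning vector fields
are a basic example of Gromov's sprays \cite{Gro:89}, and Maksymenko
\cite{Mak:05} studies such compositions with times depending on the initial
point. Closest in spirit is Tsuboi's regimentation lemma \cite{Tsu:09}, which
decomposes suitable real analytic diffeomorphisms along the orbits of
$\dim M$ flows. To handle any number of linearly dependent vector fields
globally, we read off all the times from a single covector, which is the
familiar Gramian device of control theory.

\section{Inverse Functions and Tame Maps}

This section only recalls standard facts. The inverse function theorem will
be used in the form known from the construction of tubular neighborhoods.

\begin{lemma}\label{ift}
Let $\Phi$ be a smooth map between finite dimensional manifolds. Suppose that
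$\Phi$ is injective on a compact set $K$ and has invertible derivative at every
point of $K$. Then $\Phi$ restricts to a diffeomorphism between open
neighborhoods of $K$ and $\Phi(K)$.
\end{lemma}

\begin{proof}
Near $K$ the map is a local diffeomorphism. If it were injective on no
neighborhood of $K$, there would be sequences $a_n\neq b_n$ with
$\Phi(a_n)=\Phi(b_n)$ converging to points $a,b\in K$. Then $a=b$, which
contradicts injectivity near $a$.
\end{proof}

Throughout, $M$ is a closed manifold and $e$ is its identity map. Spaces of
sections are graded by the $C^n$-norms. A smooth map is \emph{smooth tame} if
it and each of its derivatives locally satisfy estimates
$\|F(s)\|_n\leq C_n(1+\|s\|_{n+r})$ with $r$ independent of $n$. Such maps are
closed under composition. We need the following from Hamilton
\cite[II.2.2 and II.2.3]{Ham:82}.

\begin{enumerate}
\item[(T1)] If $E$ and $E'$ are vector bundles over $M$, $O\subseteq E$ is open
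and $a:O\to E'$ is a smooth map covering $e$, then $s\mapsto a\circ s$ is
smooth tame on the open set of sections with values in $O$.
\item[(T2)] $\Diff(M)$ is open in the tame manifold $C^\infty(M,M)$, and its
multiplication and inversion are smooth tame.
\end{enumerate}

The estimates behind these facts come from the chain rule and interpolation,
not from the Nash--Moser theorem. They provide the tame Lie group structure in
terms of which the decomposition theorem is stated, and the original proof
presupposes them too.

A chart of $\Diff(M)$ at $e$ is given by $Y\mapsto\exp\circ Y$ for small
$Y\in\Gamma(TM)$. Here $\exp$ belongs to a linear connection, whose choice is
irrelevant by (T1). If $p:M\to B$ is a fiber bundle with vertical distribution
$\mathcal D$, take the direct sum of connections on $\mathcal D$ and on a
complement. The fibers are then totally geodesic, so the chart identifies the
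subgroup $\{f:p\circ f=p\}$ near $e$ with a zero neighborhood in the tame
direct summand $\Gamma(\mathcal D)$. This is its structure as a tame Lie
subgroup. In particular a map into this subgroup is smooth tame if it is
smooth tame as a map into $\Diff(M)$.

\section{The Decomposition Theorem}

Let $S_i\hookrightarrow M\overset{p_i}{\longrightarrow}B_i$, $1\leq i\leq k$,
be fiber bundles whose vertical distributions satisfy
$\mathcal D_1+\cdots+\mathcal D_k=TM$. The sum need not be direct. Put
\[
\Diff_i(M):=\{f\in\Diff(M):p_i\circ f=p_i\}.
\]

\begin{theorem}[Haller--Teichmann]\label{main}
The product map
\[
P:\Diff_1(M)\times\cdots\times\Diff_k(M)\to\Diff(M),\qquad
(f_1,\dotsc,f_k)\mapsto f_1\circ\cdots\circ f_k,
\]
has a smooth tame right inverse on a neighborhood of $e$, which sends $e$ to
$(e,\dotsc,e)$.
\end{theorem}

We obtain the theorem by grouping the factors in the following proposition.

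\begin{proposition}\label{orbits}
Suppose the vector fields $X_1,\dotsc,X_m$ span every tangent space of $M$.
Then every $f\in\Diff(M)$ near $e$ is a product $f=u_1\circ\cdots\circ u_m$ of
diffeomorphisms, where $u_j$ moves each point within its $X_j$-orbit. The maps
$f\mapsto u_j$ are smooth tame and send $e$ to $e$.
\end{proposition}

\begin{proof}
First we join nearby points by chains of orbits. For $\xi\in T_x^*M$ put
$t_j:=\xi(X_j(x))$ and, with $\Fl$ denoting the flow,
\[
\alpha_j(\xi):=\Fl^{X_j}_{t_j}\circ\cdots\circ\Fl^{X_m}_{t_m}(x)
\quad(1\leq j\leq m),\qquad\alpha_{m+1}(\xi):=x.
\]
The smooth map $\Phi:T^*M\to M\times M$, $\Phi(\xi):=(x,\alpha_1(\xi))$, sends
$0_x$ to $(x,x)$. Its derivative at $0_x$, defined on $T_xM\oplus T_x^*M$, is
\[
(v,\xi)\mapsto(v,v+A\xi),\qquad
A\xi:=\sum_{j=1}^m\xi(X_j(x))\,X_j(x).
\]
Since the $X_j(x)$ span, $\xi(A\xi)=\sum_j\xi(X_j(x))^2>0$ for $\xi\neq0$, and
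so $A:T_x^*M\to T_xM$ is invertible. By Lemma~\ref{ift}, $\Phi$ restricts to a
diffeomorphism from a neighborhood of the zero section onto a neighborhood of
the diagonal. On the latter the smooth maps $\gamma_j:=\alpha_j\circ\Phi^{-1}$
satisfy
\[
\gamma_1(x,y)=y,\qquad\gamma_{m+1}(x,y)=x,\qquad\gamma_j(x,x)=x,
\]
and $\gamma_j(x,y)$ lies on the $X_j$-orbit of $\gamma_{j+1}(x,y)$.

Now we insert $y=f(x)$. For $f$ near $e$ define
\begin{equation}\label{formula}
g_j(x):=\gamma_j(x,f(x)),\qquad u_j:=g_j\circ g_{j+1}^{-1}.
\end{equation}
The map $f\mapsto g_j$ sends $e$ to $e$. It is smooth tame by (T1), because in
the chart at $e$ it is composition with the fixed map
$T_xM\ni v\mapsto\exp_x^{-1}\gamma_j(x,\exp_xv)$. Hence, by (T2), all $g_j$
are diffeomorphisms for $f$ near $e$, and $f\mapsto u_j$ is well defined,
smooth tame and sends $e$ to $e$. The diffeomorphism $u_j$ takes $g_{j+1}(x)$
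to $g_j(x)$, which is on the same $X_j$-orbit. Finally $g_1=f$ and
$g_{m+1}=e$, so $u_1\circ\cdots\circ u_m=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $M$ is compact, each $\mathcal D_i$ is spanned by finitely many global
sections. List them in $k$ consecutive blocks, the $i^{\text{th}}$ block
spanning $\mathcal D_i$, and apply Proposition~\ref{orbits}. If $X_j$ is in the
$i^{\text{th}}$ block, its orbits lie in fibers of $p_i$, so
$u_j\in\Diff_i(M)$. Let $f_i$ be the ordered product of these $u_j$. It is a
smooth tame function of $f$ by (T2), it equals $e$ for $f=e$, and
$f=f_1\circ\cdots\circ f_k$.
\end{proof}

\begin{remark}
Formula \eqref{formula} gives more than was claimed. It only requires $f$ to
be $C^1$-close to $e$, for then so are the $g_j$. If such an $f$ is of class
$C^r$, $r\geq1$, the factors are of class $C^r$ as well. Every fixed point of
$f$ is fixed by all the factors. Moreover the same grouping gives leaf
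preserving factors for any $k$ foliations whose tangent distributions span
$TM$.
\end{remark}

\section{Applications}

We indicate how the commutator estimates of \cite{HalTei:03} are recovered.
No separate fragmentation lemma is needed, since the vector fields in
Proposition~\ref{orbits} may have small supports.

\begin{definition}
Let $N_{\Diff(M)}$ be the least $N$, or $\infty$ if there is none, with the
following property. Every zero neighborhood in $\Gamma(TM)$ contains vector
fields $Y_1,\dotsc,Y_N$ for which there are smooth maps $\sigma_l$ from a
neighborhood of $e$ to $\Diff(M)$ with $\sigma_l(e)=e$ and
\[
f=[\sigma_1(f),\Fl^{Y_1}_1]\cdots[\sigma_N(f),\Fl^{Y_N}_1].
\]
\end{definition}

As in \cite[Theorem~2]{HalRybTei:13} we ask the $Y_l$ themselves to be small.
The definition in \cite{HalTei:03} asks this only of their time one maps, but
it is smallness of the vector fields that survives multiplication by a bump
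function.

\begin{corollary}\label{comm}
Let $W_i\cong U_i\times S_i$, $1\leq i\leq q$, be open subsets of $M$, with
$S_i$ closed manifolds. Suppose that every $T_xM$ is spanned by the tangent
spaces of the slices $\{b\}\times S_i$ passing through $x$. Then
\[
N_{\Diff(M)}\leq\sum_{i=1}^qN_{\Diff(S_i)}.
\]
\end{corollary}

\begin{proof}
By compactness $TM$ is spanned by $q$ finite blocks of vector fields, where
those of the $i^{\text{th}}$ block are tangent to the slices of $W_i$ and
supported in $K_i\times S_i$ for a compact $K_i\subseteq U_i$.
Proposition~\ref{orbits} gives $f=f_1\cdots f_q$, where $f_i$ is the identity
outside $K_i\times S_i$ and has the form $f_i(b,s)=(b,\phi_b(s))$ on $W_i$.

Fix $i$ and treat $b$ as a parameter, as Haller and Teichmann do. We may
assume $N:=N_{\Diff(S_i)}<\infty$. Take $Y_l$ and $\sigma_l$, $1\leq l\leq N$,
for $S_i$, and a compactly supported smooth function $\mu$ on $U_i$ equal to
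$1$ on $K_i$. For $f$ near $e$ all $\phi_b$ lie in the domain of the
$\sigma_l$. Put
\[
G_l(b,s):=\bigl(b,\sigma_l(\phi_b)(s)\bigr),\qquad
Z_l(b,s):=\bigl(0,\mu(b)Y_l(s)\bigr),
\]
and extend to $M$ by the identity and by zero. By the exponential law
\cite[42.14]{KriMic:97}, a family of diffeomorphisms of a closed manifold is
smooth exactly if it is jointly smooth in the parameter and the point. So
$G_l$ is a diffeomorphism depending smoothly on $f$, equal to $e$ for $f=e$.
We have
\[
f_i=[G_1,\Fl^{Z_1}_1]\cdots[G_N,\Fl^{Z_N}_1],
\]
on $K_i\times S_i$ by the choice of the $\sigma_l$, and elsewhere because both
sides are the identity. The $Z_l$ do not depend on $f$ and tend to zero with
the $Y_l$.
\end{proof}

In the setting of Theorem~\ref{main}, let $C_{p_i}$ be the least number of
open sets covering $B_i$ over which $p_i$ is trivial. Applied to the preimages
of all these sets, the corollary gives the estimate of Haller and Teichmann,
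\[
N_{\Diff(M)}\leq\sum_{i=1}^kC_{p_i}N_{\Diff(S_i)}.
\]
The examples below use $N_{\Diff(S^1)}\leq3$. This consequence of Herman's
small denominator theorem \cite{Her:73}, see
\cite[Proposition~1]{HalRybTei:13}, was not needed so far.

\begin{example}
Right multiplication by $e^{t\mathbf i}$, $e^{t\mathbf j}$ and
$e^{t\mathbf k}$ defines three Hopf fibrations of the unit quaternions $S^3$,
whose vertical lines span. Choose pairwise disjoint fibers $L_1,L_2,L_3$, one
of each fibration. This is possible since finitely many smooth curves cannot
fill the base $S^2$. The $i^{\text{th}}$ fibration is trivial on
$W_i:=S^3\setminus L_i$. Let $W_4$ be the union of three disjoint tubes around
the $L_i$, the $i^{\text{th}}$ one being the preimage of a disk under the
$i^{\text{th}}$ fibration. Corollary~\ref{comm} gives $N_{\Diff(S^3)}\leq12$,
where \cite{HalTei:03} has $18$.
\end{example}

\begin{example}
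If $n=\dim M\geq2$, every tangent vector of $M$ is tangent to a slice of some
embedded $\mathbb R^{n-1}\times S^1$ inside a chart. By compactness finitely
many of these satisfy the hypothesis of Corollary~\ref{comm}. Thus
$N_{\Diff(M)}<\infty$, which was proved, with the bound $6(n+1)$, in
\cite[Theorem~2]{HalRybTei:13}.
\end{example}

\end{document}
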